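\documentclass[10pt]{article}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,tikz,float}
\usepackage[hidelinks]{hyperref}

\newcommand\aaa{\alpha}
\newcommand\bbb{\beta}
\newcommand\ccc{\gamma}
\newcommand\bn{\boldsymbol{n}}
\newcommand\bp{\boldsymbol{p}}
\newcommand\bq{\boldsymbol{q}}
\newcommand\bu{\boldsymbol{u}}
\newcommand\bw{\boldsymbol{w}}

\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title{A short classification of non-side-to-side tilings of the sphere by congruent triangles with an irrational angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the classification, due to Chen, Liang and Wang, of non-side-to-side tilings of the sphere by congruent triangles with an irrational angle. One inequality determines all possible vertices, and a count of mismatched sides then disposes of all but three cases. The proof confirms their list of triangles and the uniqueness of their tilings with $8$ and $16$ tiles. It also shows that their list of tilings needs one addition: for each even $k\ge6$, one of their triangles has tilings with $2k$ tiles that are neither earth map tilings nor rotation modifications.
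\end{abstract}

\section{Introduction}

Side-to-side tilings of the sphere by congruent triangles were classified by Ueno and Agaoka \cite{ua}, following Sommerville \cite{som} and Davies \cite{dav}. Without the side-to-side condition, Dawson \cite{daw} treated isosceles triangles, and Dawson and Doyle \cite{dd} treated families of right triangles. Chen, Liang and Wang \cite{clw} then considered all triangles with an \emph{irrational} angle, that is, an angle outside $\mathbb{Q}\pi$. Their proof, the only one we know, starts from $47$ possible vertices of small degree and tabulates the vertices compatible with each. It then uses a classification of extended edges into eight types, followed by adjacent angle deductions. Concave triangles are handled separately, and isosceles triangles by citing Dawson. We need none of these steps.

We follow the notation of \cite{clw}, except that we do not order the angles by size. There are $f$ tiles, with angles $\aaa,\bbb,\ccc$ and opposite sides $a,b,c$. A vertex is a \emph{half vertex} if it lies inside a side of some tile, and a \emph{full vertex} otherwise. The symbol $\aaa^l\bbb^m\ccc^n$ records the corners at a vertex, and $T(\,\cdot\,;\,\cdot\,)$ lists the full and the half vertices of a tiling.

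We first construct the tilings. In the last two constructions, spherical polygons are glued into a topological sphere with total angle $2\pi$ at every point. The result is the unit sphere, because a closed simply connected surface of constant curvature $1$ is isometric to it.

\subsubsection*{1. Earth map tilings and their rotation modifications}

Divide the sphere into $k\ge3$ lunes of angle $\aaa=2\pi/k$ with common tips. An arc across a lune through its center cuts it into two congruent \emph{half lunes}, which are triangles with $\bbb+\ccc=\pi$. Given such a triangle, each lune can be cut in two mirror ways, and any set of choices gives a \emph{two-layer earth map tiling}. If $\bbb\ne\ccc$ and all lunes are cut in the same way, the tiling is not side-to-side. For even $k$, any $k/2$ consecutive lunes form a hemisphere. Turning it about its center gives a \emph{rotation modification}.

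\subsubsection*{2. Band tilings}

Let $k\ge4$ be even, and put $\aaa=2\pi/k$ and $\tau=\tan(\pi/k)$. The isometry $(x,y,z)\mapsto(-y,x,-z)$ cyclically permutes the following subsets of the unit sphere:
\begin{align*}
D_0&=\{|z|\le\tau y,\ z\ge-\tau x\}, & D_1&=\{|z|\le-\tau x,\ z\le\tau y\},\\
D_2&=\{|z|\le-\tau y,\ z\ge\tau x\}, & D_3&=\{|z|\le\tau x,\ z\le-\tau y\}.
\end{align*}
The set $D_0$ is half of the lune $|z|\le\tau y$. Its corners $\aaa,\bbb,\ccc$ lie in the directions $(1,0,0)$, $(1,1,-\tau)$, $(-1,1,\tau)$, and the midpoint of its side $a$ is $(0,1,0)$. Hence
\[
a=2c,\qquad \cos\bbb=-\frac1{1+\tau^2}=-\cos^2\frac\pi k .
\]
In the hemisphere $z\ge0$, the sets $D_0,D_1$ tile the region $z\le\tau y$, and $D_2,D_3$ tile the region $z\le-\tau y$. By symmetry, the four triangles tile the band $-\tau|x|\le z\le\tau|y|$. The rest of the sphere consists of two lunes of angle $\pi-\aaa$. Divide each into $k/2-1$ lunes of angle $\aaa$, and cut these in either way into copies of $D_0$. We call the result a \emph{band tiling}. It has $2k$ tiles.

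The angle $\bbb$ is irrational exactly when $k\ge6$. Indeed, if $\bbb$ is rational, then $\cos\aaa=-1-2\cos\bbb$ is an algebraic integer. All its conjugates lie in $(-1,1)$, so it is $0$, and $k=4$. For $k=4$ we have $\bbb=2\pi/3$.

\subsubsection*{3. A tiling with 8 tiles}

Let $\aaa=\pi-\ccc/2$ and $\bbb=\pi/2-\ccc/2$. Glue four tiles as in the left of Figure \ref{models}. The angles at $Q$ and $Q'$ are straight. So this \emph{block} is a quadrilateral $CNC'N'$ with angles $\ccc,2\pi-\ccc,\ccc,2\pi-\ccc$ and sides $b,a+b,b,a+b$. Glue two blocks along their boundaries, with short sides on short sides and the angles $\ccc$ against the angles $2\pi-\ccc$. This gives $T(4\aaa^2\ccc;4\bbb^2\ccc)$.

\begin{figure}[H]
\centering
\begin{tikzpicture}
\draw (180:2)--(120:2)--(60:2)--(0:2)--(-60:2)--(-120:2)--cycle;
\draw (60:2)--(180:2)--(0:2)--(-120:2);
\foreach \s in {1,-1}{
\begin{scope}[scale=\s]
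\node at (-1.47,0.55) {\small $\bbb$};
\node at (-1.15,0.21) {\small $\bbb$};
\node at (-0.88,1.5) {\small $\ccc$};
\node at (0.2,1.53) {\small $\aaa$};
\node at (0.92,1.42) {\small $\aaa$};
\node at (1.62,0.22) {\small $\ccc$};
\node at (-1.7,0.98) {\small $a$};
\node at (0,1.95) {\small $b$};
\node at (1.7,0.98) {\small $b$};
\node at (-0.3,0.78) {\small $c$};
\end{scope}}
\node at (0,0.15) {\small $a$};
\node at (-0.85,1.05) {\small $T_1$};
\node at (0.6,0.65) {\small $T_2$};
\node at (-0.6,-0.65) {\small $T_3$};
\node at (0.85,-1.05) {\small $T_4$};
\node at (180:2.3) {$Q$};
\node at (120:2.3) {$C$};
\node at (60:2.3) {$N$};
\node at (0:2.3) {$Q'$};
\node at (-60:2.3) {$C'$};
\node at (-120:2.3) {$N'$};
\begin{scope}[xshift=6.5cm]
\foreach \t in {30,90,150,210,270,330}{
\draw (\t:1)--(\t+60:1) (\t:2.2)--(\t+60:2.2);
\draw[line width=1.4pt] (\t:1)--(\t:2.2);}
\foreach \t/\i/\o in {150/1/5,90/W/3,30/2/X,330/7/4,270/Z/6,210/8/Y}{
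\node[fill=white,circle,inner sep=1pt] at (\t:1) {\small $\i$};
\node[fill=white,circle,inner sep=1pt] at (\t:2.2) {\small $\o$};}
\foreach \t/\i in {120/2,60/3,180/4,0/5,300/7,240/8}{
\node at (\t:1.4) {\small $\Pi_{\i}$};}
\node at (0,0) {\small $\Pi_1$};
\node at (0:2.4) {\small $\Pi_6$};
\end{scope}
\end{tikzpicture}
\caption{Schematic pictures of the block, and of the tiling by eight copies of $\Pi$. On the right, thick edges have length $b$ and thin edges have length $c$.}
\label{models}
\end{figure}

\subsubsection*{4. A tiling with 16 tiles}

Let $\aaa=3\pi/4$, $b=\pi/2$ and $c=\pi/4$. The cosine law gives $a=2\pi/3$, $\cos\bbb=\sqrt{1/3}$ and $\cos\ccc=\sqrt{2/3}$. Thus $\bbb+\ccc=\pi/2$. The angle $\bbb$ is irrational, since $2\cos2\bbb=-2/3$ is not an algebraic integer. Two tiles glued along $a$, with $\bbb$ next to $\ccc$, form a quadrilateral $\Pi$ with angles $\pi/2,\aaa,\pi/2,\aaa$ and sides $c,b,c,b$. Listing the corners in this order, glue eight copies
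\begin{equation}\label{eight}
\begin{aligned}
\Pi_1&=2781, & \Pi_2&=W153, & \Pi_3&=W2X3, & \Pi_4&=18Y5,\\
\Pi_5&=X472, & \Pi_6&=3564, & \Pi_7&=46Z7, & \Pi_8&=Y6Z8,
\end{aligned}
\end{equation}
where $W,X,Y,Z$ are the midpoints of the sides $12,34,56,78$. See the right of Figure \ref{models}. Each numbered vertex has angles $\aaa,\aaa,\pi/2$, and each midpoint has two right angles. This gives $T(8\aaa^2\bbb\ccc;4\bbb^2\ccc^2)$.

\begin{theorem*}
Up to isometry and relabelling, every non-side-to-side tiling of the sphere by congruent triangles with an irrational angle is one of the following.
\begin{enumerate}
\item The angles are $(2\pi/k,\bbb,\pi-\bbb)$, with $k\ge3$ and $\pi/2<\bbb<\pi-\pi/k$. There are $2k$ tiles, and the tiling is
\begin{enumerate}
\item a two-layer earth map tiling; or
\item a rotation modification, with $k$ even; or
\item a band tiling, with $k\ge6$ even and $\cos\bbb=-\cos^2(\pi/k)$.
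\end{enumerate}
\item The angles are $(\pi-\ccc/2,\pi/2-\ccc/2,\ccc)$, with $\pi/4<\ccc<\pi/2$, and the tiling is $T(4\aaa^2\ccc;4\bbb^2\ccc)$.
\item The angles are $(3\pi/4,\arctan\sqrt2,\pi/2-\arctan\sqrt2)$, and the tiling is $T(8\aaa^2\bbb\ccc;4\bbb^2\ccc^2)$.
\end{enumerate}
All these tilings exist. A triangle in 2 or 3 with an irrational angle has exactly one tiling. The sides are given in Table \ref{data}.
\end{theorem*}

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|l}
family & sides\\ \hline
1 & $\cos a=(\cos\aaa-\cos^2\bbb)/\sin^2\bbb$,\quad $\cos b=\cot\bbb\tan\frac\aaa2$,\quad $c=\pi-b$\\
2 & $\cos a=(\tan\frac\ccc2\cos\ccc-1)/\sin\ccc$,\quad $\cos b=(1-\cot\frac\ccc2\cos\ccc)/\sin\ccc$,\quad $\cos c=2\cot\ccc-1$\\
3 & $a=2\pi/3$,\quad $b=\pi/2$,\quad $c=\pi/4$
\end{tabular}
\caption{The sides, by the cosine law. In family 2, the sign of $\cos c$ is misprinted in \cite{clw}.}
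\label{data}
\end{table}

Without 1(c), this is the main theorem of \cite{clw}. There the case $\bbb+\ccc=\pi$ is assigned to the earth map tilings without an argument, and 1(c) cannot be omitted. A band tiling has a vertex inside a side $a$, which never happens in 1(a) or 1(b). In fact no hemisphere can be rotated in it; see the remark at the end of Section \ref{lunes}. We have not found the band tilings with $k\ge6$ in the literature. The tilings in 2 and 3 are those of \cite{clw}.

Several ideas below have precedents. Lemma \ref{vertices} begins with the two observations called the Irrational Angle Lemma and the Balance Lemma in \cite{clw}; Laczkovich \cite{lac1,lac2} uses vertex equations similarly in the plane. The new step is the inequality \eqref{key}. Following a line until a side overhangs a corner is a standard device of \cite{dd,clw}. Lemma \ref{mismatch} is related to the count of subdividing vertices by Kupavskii, Pach and Tardos \cite{kpt}. The permutation of tiles in Section \ref{lunes} resembles the degree argument for Laczkovich's directed graphs \cite{lac2}, explained in \cite{bee}. No result of these papers is assumed.

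\section{Basic Facts}

A triangle is a closed disk bounded by three great arcs. We do not assume it is convex. Its area gives
\[
\aaa+\bbb+\ccc=(1+4/f)\pi .
\]
If all angles are less than $\pi$, then the triangle is convex, its sides are less than $\pi$ and satisfy the strict triangle inequalities, and the larger angle faces the longer side. Three angles in $(0,\pi)$ with sum greater than $\pi$ belong to a triangle exactly when the sum of any two is less than $\pi$ plus the third. This gives the parameter ranges in the theorem.

\subsection*{The possible vertices}

\begin{lemma}[Vertex Lemma]\label{vertices}
In a non-side-to-side tiling by congruent triangles with an irrational angle, the tile is convex and scalene. After relabelling, one of the following holds.
\begin{itemize}
\item We have $\bbb+\ccc=\pi$ and $\aaa=2\pi/k$, with $\bbb$ irrational and $f=2k\ge6$.
\item One row of Table \ref{avc} lists all the combinations of angles with sum $\pi$ or $2\pi$.
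\end{itemize}
\end{lemma}

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|cc|c|c}
 & & \multicolumn{2}{c|}{light vertices} & heavy vertex & sides at a\\
Case & \multicolumn{1}{c|}{$f$} & half & full & (full) & heavy vertex\\ \hline
I & $8j$, $j\ge1$ & $\bbb^{2j}\ccc^j$ & $\bbb^{4j}\ccc^{2j}$ & $\aaa^2\ccc$ & $ab^3c^2$\\
II & $8j$, $j\ge2$ & $\bbb^j\ccc^j$ & $\bbb^{2j}\ccc^{2j}$ & $\aaa^2\bbb\ccc$ & $a^2b^3c^3$\\
III & $8j$, $j\ge2$ & $\aaa^j$ & $\aaa^{2j}$ & $\aaa\bbb^2\ccc^2$ & $a^4b^3c^3$\\
IV & $24$ & $\bbb^2\ccc^2$ & $\bbb^4\ccc^4$ & $\aaa^3$ & $b^3c^3$\\
V & $24$ & $\aaa^2$ & $\aaa^4$ & $\bbb^3\ccc^3$ & $a^6b^3c^3$
\end{tabular}
\caption{The vertices, which we call \emph{light} or \emph{heavy} as shown. The last column counts the two sides of each corner.}
\label{avc}
\end{table}

\begin{proof}
Identify $\aaa^l\bbb^m\ccc^n$ with $\bn=(l,m,n)$, and put $|\bn|=(l\aaa+m\bbb+n\ccc)/\pi$. For $\bu=(1,1,1)$ we have $|\bu|=1+4/f>1$. The group
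\[
\Lambda=\{\bn\in\mathbb{Z}^3:|\bn|\in\mathbb{Q}\}
\]
contains $\bu$ and all vertices, and has rank at most $2$ by irrationality. A half vertex has a zero coordinate, because $|\bu|>1$. Therefore $\Lambda/\mathbb{Z}\bu\cong\mathbb{Z}$.

Each class modulo $\bu$ has a unique representative with least coordinate $0$. Let $\bp$ and $\bq$ be these representatives of the two generators of $\Lambda/\mathbb{Z}\bu$. They are primitive vectors, and $\bp+\bq=d\bu$, where $d$ is the largest coordinate of $\bp$. Every nonnegative vector in $\Lambda$ is $i\bu+t\bp$ or $i\bu+t\bq$, with integers $i,t\ge0$.

We may assume that some half vertex is $j\bp$, so $|\bp|=1/j$. The sum of all vertices is $f\bu$. Hence some vertex $\bw$ has the form $i\bu+t\bq$ with $t\ge1$, and so $|\bq|\le2$. Consequently
\begin{equation}\label{key}
d<d\,|\bu|=|\bp|+|\bq|\le3 .
\end{equation}

Suppose $d=2$. After relabelling, $\bp=(0,2,1)$ and $\bq=(2,0,1)$. Since $|\bq|>1$, the only possibility for $\bw$ is the full vertex $\bq$. Then $2|\bu|=2+1/j$, so $f=8j$. This is Case I. The angles $\aaa=\pi-\ccc/2$, $\bbb=\pi/(2j)-\ccc/2$ and $\ccc$ are less than $\pi$. They are distinct because $\ccc$ must be irrational.

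Suppose $d=1$. After relabelling, $\{\bp,\bq\}=\{(1,0,0),(0,1,1)\}$. So $\aaa$ and $\bbb+\ccc$ are rational, while $\bbb$ and $\ccc$ are irrational, and the three angles are distinct. Also $\aaa\ne\pi$, since otherwise the tile would be a lune or a hemisphere, with $\bbb=\ccc$.

If $|\bp|=1$ or $|\bq|=1$, it follows that $\bbb+\ccc=\pi$. The copies of $\aaa$ at any vertex then add up to a multiple of $\pi$. Hence $\aaa=2\pi/k$ with $k\ge3$, and $f=2k$. This is the first alternative.

Otherwise $j\ge2$, and $|\bq|>1-1/j\ge1/2$, and $|\bq|\ne1$. This leaves three possibilities for $\bw$, all full vertices, of which only one can hold.
\begin{itemize}
\item $\bw=\bq$. Then $f=4j/(j+1)$, so $f=j=3$. But at least four tiles meet at the half vertex $3\bp$, a contradiction.
\item $\bw=\bp+2\bq$. Then $f=8j$, and we get Cases II and III.
\item $\bw=3\bq$. Then $1/j>1/3$, so $j=2$ and $f=24$. We get Cases IV and V.
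\end{itemize}
In the last two possibilities $|\bp|,|\bq|<1$, so the tile is convex.

Finally, in Cases I--V the number $4j/f$ is not an integer, so $|\bu+t\bp|\ne2$ for every $t$. Since $|\bu|>1$, the only combinations besides $\bw$ are $j\bp$ and $2j\bp$.
\end{proof}

\subsection*{Mismatches}

Two consecutive corners at a vertex share a ray, and each has a side along it. If these sides have the same length, they are \emph{matched}. Otherwise the ray is a \emph{mismatch}. A half vertex lies inside exactly one side, its \emph{flat side}. The first and last corners at a half vertex each have a side running along the flat side, and we call these its two \emph{outer sides}. Let $M$ be the number of mismatches and $h$ the number of half vertices.

\begin{lemma}[Mismatch Lemma]\label{mismatch}
The shorter side of a mismatch ends at a half vertex. It is an outer side there, and the longer side is the flat side. Different mismatches give different pairs consisting of a half vertex and one of its outer sides. In particular, $M\le2h$.
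\end{lemma}

\begin{proof}
The shorter side ends inside the longer one. The mismatch is recovered by following the outer side back to its other end.
\end{proof}

Matched sides come in pairs. The last column of Table \ref{avc} therefore shows that \emph{every heavy vertex has a mismatch involving $b$}. Some angle occurs only at heavy vertices, so the triangles of Cases I--V have no side-to-side tiling.

\section{Proof of the Main Theorem}

Existence was shown in the introduction, so we go through the cases of Lemma \ref{vertices}. Except in Case I, the roles of $\bbb$ and $\ccc$ are symmetric, and we assume $b>c$.

\subsection{Tilings with $8j$ tiles: Cases I, II and III}

Here the half vertex is $j\bp$, and the heavy vertex is $\bw=2\bu-\bp$. Some angle occurs twice in $\bw$ and not in $\bp$, so there are $f/2=4j$ heavy vertices. The remaining corners add up to $8j\bu-4j\bw=4j\bp$, so $h\le4$. Therefore
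\begin{equation}\label{count}
4j\le M\le2h\le8,
\end{equation}
and $j$ is $1$ or $2$.

\subsubsection*{Case $j=1$}

This is Case I, with the angles of family 2. Since $\bbb,\ccc<\pi/2<\aaa$, the side $a$ is the longest. Two consecutive corners other than $\aaa$ never form a mismatch. Indeed, the shorter side would be $b$ or $c$ and would end at $\aaa$, which is not in any half vertex. The sides at a half vertex $\bbb^2\ccc$ are $a^3bc^2$, so its outer sides are $a$ and $b$, and its sides and corners come in the order
\begin{equation}\label{fan}
a\ \bbb\ c\ \bbb\ a\ \ccc\ b .
\end{equation}
The outer side $a$ cannot be the shorter side of a mismatch. Lemma \ref{mismatch} thus gives $4\le M\le h$. So $h=4$, and all eight $\bbb$'s are at half vertices.

Let $T_1,T_2,T_3$ be the tiles at a half vertex $Q$, in the order \eqref{fan}. The $\bbb$ of $T_3$ lies at a half vertex $Q'$, together with the $\ccc$ of $T_2$. By \eqref{fan}, the third tile $T_4$ at $Q'$ is the mirror image of $T_3$ in its side $c$. These four tiles form the block in Figure \ref{models}. In the same way, any tile whose side $a$ is unmatched is the first tile of a block, and determines that block.

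The vertex $N$ is $\aaa^2\ccc$. Its $\ccc$ belongs to a tile $T_5$, whose side $a$ runs along $NC$ or $NQ'$ and is unmatched. If it ran along $NC$, then $C$ would be a half vertex, and by \eqref{fan} the side $a$ of $T_1$ would be matched. But that side is an outer side at $Q$. So the side $a$ of $T_5$ runs along $NQ'$. This determines $T_5$ and its block, and the tiling is $T(4\aaa^2\ccc;4\bbb^2\ccc)$.

\subsubsection*{Case $j=2$}

Equality holds throughout \eqref{count}, which has the following consequences.
\begin{itemize}
\item There are four half vertices and no other light vertices.
\item Each heavy vertex has exactly one mismatch, and there are no other mismatches. It is between the two lengths that occur there an odd number of times.
\item Every flat side is the longer side of a mismatch at both of its ends. The shorter sides are the two outer sides of the half vertex.
\end{itemize}

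In Case I the mismatches are between $a$ and $b$, and $a>b$. So a flat side is a side $a$ joining two heavy vertices. This is impossible, because $\bbb$ is not in the heavy vertex.

In Cases II and III the mismatches are between $b$ and $c$. So each half vertex is the midpoint of a side $b$, and $b=2c$. For fixed $\aaa$, the triangles with $b=2c$ are nested, so at most one has the required area $\pi/4$. We claim it is the one with $b=\pi/2$ and $c=\pi/4$. In Case III we have $\aaa=\pi/2$, and this triangle has angles $(\pi/2,\pi/2,\pi/4)$. It has the right area but no irrational angle, so Case III is excluded. In Case II we have $\aaa=3\pi/4$, and this is the triangle of family 3, which has the right area.

It remains to find the tiling in Case II. A half vertex has outer sides $c,c$ and no mismatch, so it reads $c\ \bbb\ a\ \ccc\ b\ \ccc\ a\ \bbb\ c$. At a heavy vertex the two sides $a$ are matched with each other. Thus every side $a$ is matched, with $\bbb$ next to $\ccc$, and the tiles pair up into eight copies of $\Pi$. A heavy vertex now has angles $\aaa,\aaa,\pi/2$, and a half vertex has two right angles sharing a side $b$. We recover \eqref{eight} in order.

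Let $W$ be a half vertex. It is the midpoint of a side $12$ of a quadrilateral $\Pi_1$, with $\aaa$ at $1$ and the right angle at $2$. The two quadrilaterals at $W$ are $\Pi_2$ and $\Pi_3$. The heavy vertices $1$ and $2$ now have their one mismatch each. So the third quadrilateral at each is matched on both sides, which determines $\Pi_4$ and $\Pi_5$.

Both $\Pi_3$ and $\Pi_5$ have right angles at $X$, so $X$ is a half vertex and is the midpoint of the side $34$ of another quadrilateral. The vertex $3$ already has two $\aaa$'s, so that quadrilateral has its right angle at $3$ and is $\Pi_6$. The vertex $4$ now has its mismatch, which determines $\Pi_7$. What is left of the sphere is $\Pi_8$. The tiling is $T(8\aaa^2\bbb\ccc;4\bbb^2\ccc^2)$.

\subsection{No tilings with 24 tiles: Cases IV and V}

In both cases, every side $b$ or $c$ joins a heavy vertex to a light one. The shorter side of a mismatch is never $a$: in Case IV it is the longest side, and in Case V both its ends are heavy. By Lemma \ref{mismatch}, there is therefore no mismatch at a light vertex. Each length occurs an even number of times at a half vertex, so \emph{its two outer sides are equal}.

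Take a mismatch involving $b$ at a heavy vertex $V$. Its shorter side $y$ is $b$ or $c$. This side ends at a half vertex and is continued by a second side $y$, which ends at a heavy vertex $V'$.

If the longer side is $a$, then we are in Case V and $y=b$. By $b<a<b+c<2b$, the heavy end of $a$ lies inside the second $b$, a contradiction.

If the longer side is $b$, then $y=c$. The side $b$ cannot pass through the full vertex $V'$, and it cannot end there because its end is light. So it ends at a half vertex inside the second $c$. It is then continued by a second $b$, which passes through $V'$ because $b<2c<2b$. This is again a contradiction.

\subsection{Tilings by half lunes}\label{lunes}

Finally, let $\bbb+\ccc=\pi$, $\aaa=2\pi/k$ and $f=2k$, with $\bbb$ irrational. Extending the sides $b$ and $c$ completes a tile to a lune, whose other half has the same angles. Hence $b+c=\pi$. We call a tile \emph{paired} if this other half is also a tile.

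Corners adding up to a multiple of $\pi$ include equally many $\bbb$'s and $\ccc$'s. So a straight angle is filled by $\bbb\ccc$ or $\aaa^{k/2}$, and a full vertex is $\bbb^2\ccc^2$, $\aaa^{k/2}\bbb\ccc$ or $\aaa^k$. We call a vertex containing $\aaa$ a \emph{pole}. When two $\aaa$'s are consecutive at a pole, the two sides along their common ray are called \emph{inner}. A side is \emph{prolonged} at an end if its great circle continues beyond that end along edges of the tiling.

\begin{lemma}\label{inner}
Let $\{x,y\}=\{b,c\}$. Suppose that the side $x$ of a tile $T$ is inner, and let $X$ be the common end of its sides $x$ and $a$.
\begin{enumerate}
\item At $X$, the side $x$ is prolonged and $a$ is not. The only pole on $x$ is its end at $\aaa$.
\item Suppose $T$ is unpaired, and let $T'$ be the tile that completes the straight angle between $x$ and its prolongation. Then the side $y$ of $T'$ runs from $X$ along the side $a$ of $T$. The tile $T'$ is unpaired, and $y$ is not inner in either $T$ or $T'$.
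\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ is matched, then $X$ has two equal consecutive corners. So it is $\bbb^2\ccc^2$ in the cyclic order $\bbb\bbb\ccc\ccc$, and the first statement follows from $\bbb\ne\ccc$. Otherwise the two inner sides are $b$ and $c$, and $c$ ends at a half vertex $\bbb\ccc$. The corner $\ccc$ there continues the line with a side $a$ or $b$, and both are longer than $b-c$. So $b$ also ends at a half vertex $\bbb\ccc$ with its flat side along this line. The first statement follows again.

The corner of $T'$ at $X$ has sides $a$ and $y$. If its side $a$ ran along the side $a$ of $T$, then $T$ would be paired. So its side $y$ does, and is not prolonged at $X$. Hence that side is not inner, and $T'$ is unpaired. If both $b$ and $c$ were inner in $T$, then the side $a$ of $T$ would be prolonged at neither end. It would contain a side $b$ and a side $c$ of its neighbors without overlap, contrary to $a<b+c$.
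\end{proof}

In particular, a tile with two inner sides is paired. If $\aaa^k$ is a vertex, then its $k$ tiles are paired, their lunes cover the sphere, and we have an earth map tiling. So we assume it is not. Then $k=2m$ with $m\ge2$, and there are four poles, each with $m$ copies of $\aaa$. Moreover $\aaa\le\pi/2<\bbb$, so $a<b$.

\begin{lemma}\label{consecutive}
The $\aaa$'s at each pole are consecutive. Hence every tile has an inner side.
\end{lemma}

\begin{proof}
Call a pole \emph{split} if its $\aaa$'s are not consecutive. It is then $\aaa^m\bbb\ccc$ with two runs of $\aaa$'s, and no side is prolonged at it.

Let $T$ have its $\bbb$ or $\ccc$ at a split pole $V$. Its side $a$ starts along a side $b$ or $c$ of a corner $\aaa$. Either that side is longer than $a$, or it is a side $c<a$, which ends at a half vertex $\bbb\ccc$ and is continued by a side $a$ or $b$. Either way, the other end $W$ of $a$ is a half vertex $\bbb\ccc$ whose flat side runs along $a$. So the sides $b$ and $c$ of $T$ are not prolonged at $V$ and $W$. By Lemma \ref{inner}, neither is inner. Thus the $\aaa$ of $T$ is a run by itself, and it lies at a split pole because $m\ge2$.

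Suppose there are $s>0$ split poles. Since $W$ is not a pole, we have found $2s$ different tiles whose $\aaa$ is a run by itself. These account for all $2s$ runs at split poles, so $m=2$. Then $\ccc<\pi/2=\aaa$, and $c<a<b$. Now take $T$ with $\ccc$ at $V$. At $W$, its side $c$ starts along a longer side $a$ or $b$. So its $\aaa$ lies at a half vertex and not at a split pole, a contradiction.
\end{proof}

If all tiles are paired, then the $m$ lunes at any pole form a hemisphere. This accounts for two antipodal poles, and the other two give the complementary hemisphere. We have a rotation modification.

Suppose instead that some tile is unpaired, with inner side $x$. By Lemmas \ref{inner} and \ref{consecutive}, the map $T\mapsto T'$ sends the set of unpaired tiles with inner side $x$ into itself. It is injective, because $T$ is the neighbor of $T'$ along the side $y$ at its end other than $\aaa$. So it is a permutation. Let $T_{-1},T_0,T_1$ be any three consecutive tiles in an orbit. Write $A_i$ for the pole of $T_i$, and $X_i$ for the common end of its sides $x$ and $a$.

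\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=0.85]
\draw (0,0)--(7,0) (0,0)--(3,2.4)--(4,0) (3.5,1.2)--(9.45,-0.84)--(5.5,0);
\foreach \p in {(0,0),(4,0),(5.5,0),(7,0),(3.5,1.2)} \fill \p circle (0.06);
\node at (-0.1,-0.35) {\small $A_{-1}$};
\node at (4,-0.35) {\small $X_{-1}$};
\node at (5.4,-0.35) {\small $A_1$};
\node at (7.2,0.3) {\small $X_0$};
\node at (3.85,1.45) {\small $A_0$};
\node at (2.3,0.9) {\small $T_{-1}$};
\node at (4.4,0.5) {\small $T_0$};
\node at (7.6,-0.8) {\small $T_1$};
\node at (2,0.18) {\small $x$};
\node at (5.4,0.2) {\small $a$};
\node at (5.4,0.8) {\small $x$};
\node at (8.4,-0.25) {\small $a$};
\end{tikzpicture}
\caption{Three consecutive unpaired tiles.}
\label{orbit}
\end{figure}

The side $x$ of $T_{-1}$ and the side $a$ of $T_0$ form a straight path $A_{-1}X_{-1}X_0$, as in Figure \ref{orbit}. The side $y$ of $T_1$ runs back along this path from $X_0$ to $A_1$, and $y<a+x$. By Lemma \ref{inner}, the pole $A_1$ is not on the inner side $A_{-1}X_{-1}$. So it lies inside the side $a$ of $T_0$, and $y<a$. Since $a<b$, we get $y=c$ and $x=b$.

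Thus the pole of every unpaired tile is a half vertex, whose flat side is the side $a$ of the preceding tile. A half vertex has only one flat side, so \emph{each pole is the pole of at most one unpaired tile}.

In particular, the tile at $A_1$ with its outer side pointing toward $X_{-1}$ is paired. A side of its lune runs from $A_1$ along the path, to the antipodal pole $-A_1$. It cannot pass $A_{-1}$, where the flat side lies across the path. It cannot end earlier, because $A_1X_{-1}$ is shorter than $\pi$ and there is no other pole on $X_{-1}A_{-1}$. Hence $A_{-1}=-A_1$. This means $(a-c)+b=\pi=b+c$, so
\[
a=2c .
\]

So the corner $\bbb$ of $T_0$ is equidistant from the tip $A_0$ and the center of its lune. This determines the triangle, and after an isometry $T_0=D_0$. Each $D_{i+1}$ has its $\bbb$ at the $\ccc$ of $D_i$ and its side $c$ along the side $a$ of $D_i$. Therefore the orbit of $T_0$ is $D_0,D_1,D_2,D_3$. There are only four poles, so all other tiles are paired. Their lunes fill the two lunes outside the band, and must share their tips, since a lune of angle less than $\pi$ contains no other antipodal points. The tiling is a band tiling, and $k\ge6$ because $\bbb$ is irrational. This completes the proof of the theorem. \qed

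\begin{remark*}
In a band tiling with $k\ge6$, no great circle consists of edges. Such a circle could not contain a side $a$, by Lemmas \ref{inner} and \ref{consecutive}. So it would contain a side $b$ or $c$ and pass through a pole. But each pole lies inside a side $a$, which the circle would then have to follow.
\end{remark*}

\section{Conclusion}

The inequality \eqref{key} finds all possible vertices, including those of isosceles and concave tiles, and the inequality \eqref{count} reduces three infinite sequences of cases to $f=8$ and $f=16$. The remaining case of half lunes, for which \cite{clw} gives no argument, contains the band tilings. The smallest of these with an irrational angle have $12$ tiles, with angles $\pi/3$, $\arccos(-3/4)$ and $\arccos(3/4)$.

Lemma \ref{mismatch} does not use irrationality, so it also applies to triangles whose angles are all rational. For them the group $\Lambda$ has rank $3$ and the argument for \eqref{key} fails. We make no claim about their classification.

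\end{document}
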